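# The coset construction for subspace codes, without echelon forms or computers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinlein and Kurz introduced the coset construction for subspace codes. They used it to obtain an infinite family attaining the lifted MRD bound and, with a computer, to show $A_2(10,6;4)\ge 4173$. We give short, self-contained proofs of all three results. The computation is replaced by an explicit code that exists over every finite field and gives $A_q(10,6;4)\ge q^{12}+q^6+2q^2+2q+1$.

## 1. Introduction

All vector spaces are over $\mathbb F_q$. A *$k$-space* is a subspace of dimension $k$, and a *point* is a $1$-space. The subspace distance is
$$d(U,U')=\dim U+\dim U'-2\dim(U\cap U').$$
Let $A_q(n,d;k)$ be the largest number of $k$-spaces of $\mathbb F_q^n$ at pairwise distance at least $d$.

Two $k$-spaces have distance at least $2k-2$ exactly when they meet in at most a point. For this distance and $n\ge 2k$, a *lifted MRD code* is a code consisting of the graphs of $q^{2(n-k)}$ linear maps $\mathbb F_q^k\to\mathbb F_q^{n-k}$.

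The main result of Heinlein and Kurz [HK] consists of a construction and two applications.

**Theorem A** (coset construction; [HK, Lemmas 3 and 4]). *Let $\dim X=n'$, $\dim W=n-n'$ and $d>0$. Let $\mathcal P$ be a set of pairs $(A,B)$, where $A$ is a $k'$-space of $X$ and $B$ is a $(k-k')$-space of $W$, such that distinct pairs satisfy*
$$d(A,A')+d(B,B')\ge d.$$
*Let $\mathcal F$ be a set of $k'\times(n-n'-k+k')$ matrices whose pairwise differences have rank at least $d/2$. Then the subspaces $U(A,B,F)$ defined in (2) below are $|\mathcal P|\,|\mathcal F|$ distinct $k$-spaces of $X\times W$ at pairwise distance at least $d$.*

In [HK] the set $\mathcal P$ has the form $\bigcup_i\mathcal A_i\times\mathcal B_i$.

**Theorem B** ([HK, Theorems 10 and 11]). *For every $q$ and every $k\ge4$,*
$$A_q(3k-3,2k-2;k)\ge q^{4k-6}+q^{k-1}+1 .$$
*The right side is the exact maximum size of such a code containing a lifted MRD code.*

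**Theorem C** (for $q=2$, [HK, Theorem 13]). *For every $q$,*
$$A_q(10,6;4)\ge q^{12}+q^6+2q^2+2q+1,$$
*and a code of this size can be chosen to contain a lifted MRD code. In particular, $A_2(10,6;4)\ge4173$.*

### Previous proofs

Theorem A is proved in an appendix of [HK] by rank computations with block matrices in reduced echelon form. The direct-sum case $\mathcal F=\{0\}$ also appears in [CKMP, Lemma 4.4] and, with a coordinate-free proof, in [ANT, Section 3].

The proof of Theorem B in [HK] uses Theorem A, a lemma on pivot vectors, MRD codes, duality, Beutelspacher's theorem on partial spreads [B], and the bound of Etzion and Silberstein [ES]. Heinlein [H] gave a second proof. It builds the code from three pivot vectors and a theorem on Ferrers diagram rank-metric codes, and again uses [B] for optimality.

The case $q=2$ of Theorem C is the one strict improvement in the table of results of [HK], where the earlier record is 4167. The only proof I know is theirs, which has three computational steps:

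1. Start from the computer classification of the optimal codes of 77 three-dimensional subspaces of $\mathbb F_2^6$ [HKK].
2. Solve an integer program to pack 76 of these subspaces into 15 classes.
3. Find one more codeword by computer search.

Extending this example to $q>2$ is posed as a problem in [HK, Sections 5.3 and 6]. The bound in Theorem C would follow from [HKK, Theorem 2] and a conjecture of Kurz [K, Conjecture 4.6 and Corollary A.2]. I know of no earlier unconditional proof for general $q$.

### What is new

- Theorem A is reduced to one application of rank–nullity.
- The code in Theorem B is written down and checked in a few lines, without Theorem A, pivots, Ferrers diagrams, duality or partial spreads. Its optimality is a direct count. The code is essentially the known one, and the gain is in the proof.
- Theorem C is proved by hand, and for all $q$.

The proofs use only linear algebra and basic facts about finite fields. References within them give credit and are not needed to check the argument.

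## 2. Proof of Theorem A

Identify $W$ with $0\times W$, and let $\pi:X\times W\to X$ be the projection. For any subspaces $U,U'$ of $X\times W$, put $A=\pi U$, $B=U\cap W$, $A'=\pi U'$ and $B'=U'\cap W$. Rank–nullity for $\pi$ on $U$, $U'$ and $U\cap U'$ gives
$$
\begin{aligned}
d(U,U')&=\dim A+\dim A'-2\dim\pi(U\cap U')+d(B,B')\\
&\ge d(A,A')+d(B,B'),
\end{aligned}\tag{1}
$$
because $\pi(U\cap U')\subseteq A\cap A'$.

For each $(A,B)\in\mathcal P$, fix bases of $A$ and $W/B$. Each $F\in\mathcal F$ is then a linear map $A\to W/B$, so $F(x)$ is a coset of $B$. Put
$$U(A,B,F)=\{(x,w):x\in A,\ w\in F(x)\}.\tag{2}$$
This subspace projects onto $A$ and meets $W$ in $B$, so it has dimension $k$.

Two words from different pairs have distance at least $d$ by (1). For two words from the same pair, $\pi(U\cap U')=\ker(F-F')$. The equality in (1) then gives $d(U,U')=2\operatorname{rk}(F-F')\ge d$. ∎

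## 3. Proof of Theorem B

We start with the standard lifted Gabidulin code [G, SKK]. The second assertion of the lemma is also well known; see [K, Section 3].

**Lemma 1.** *Let $2\le k=\dim X\le m=\dim W$. Then $X\times W$ contains a lifted MRD code of $q^{2m}$ graphs. Each graph meets every $k$-space $U$ with $\dim\pi U\le1$ in at most a point.*

*Proof.* Identify $W$ with $\mathbb F_{q^m}$ and $X$ with a subspace of it. Take the graphs of the maps $x\mapsto ax+bx^q$ for $a,b\in\mathbb F_{q^m}$. The difference of two of these polynomials has at most $q$ roots, so two graphs meet in at most a point. The second assertion holds because $\pi$ is injective on a graph. ∎

**The code.** Let $K=\mathbb F_{q^{k-1}}$, and write $\bar y$ for the class of $y$ in the quotient vector space $\bar K=K/\mathbb F_q$. The space $W=K\times\bar K$ has dimension $2k-3$. It contains the $(k-1)$-spaces
$$B_a=\{(x,\overline{ax}):x\in K\}\quad(a\in K),\qquad B_\infty=\mathbb F_q\times\bar K .$$
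Any two meet in a point: $B_a\cap B_b$ is given by $(a-b)x\in\mathbb F_q$, and $B_a\cap B_\infty$ by $x\in\mathbb F_q$.

The space $X=\mathbb F_q^k$ has at least $q^{k-1}+1$ points, so we can choose distinct points $P_a$ for $a\in K\cup\{\infty\}$. The $k$-spaces $P_a\times B_a$ still meet pairwise in a point. Together with the $q^{4k-6}$ graphs of Lemma 1, they form the required code.

**Optimality.** Put $t=k-1\ge3$, so that $\dim W=2t-1$. Suppose a code in $X\times W$ consists of a lifted MRD code and $N$ other words.

The first step follows [ES]. For independent $x,x'\in X$, the map $f\mapsto(f(x),f(x'))$ is injective on the $|W|^2$ maps of the lifted MRD code, so it is onto $W^2$. Hence every subspace $U$ with $\dim\pi U\ge2$ shares a $2$-space with one of the graphs.

Each of the $N$ other words therefore contains a $t$-space of $W$. Call these $C_1,\dots,C_N$. Any two meet in at most a point. Since $\dim W=2t-1$, they meet in exactly one point and together span $W$.

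We may assume $N-1\ge q^t$. The space $C_1$ has $(q^t-1)/(q-1)$ points, and each other $C_i$ contains one of them. So some point $P$ lies in at least $q+1$ of the $C_i$, counting $C_1$.

There are $q^{2t-2}-1$ nonzero linear functionals on $W$ that vanish on $P$. Each vanishes on at most one $C_i$. The number vanishing on $C_i$ is $q^{t-1}-1$ if $P\subseteq C_i$, and $q^{t-2}-1$ otherwise. Thus
$$N(q^{t-2}-1)\le q^{2t-2}-1-(q+1)(q^{t-1}-q^{t-2})=(q^t+1)(q^{t-2}-1).$$
As $t\ge3$, this gives $N\le q^t+1$. ∎

## 4. Proof of Theorem C

Let $\dim X=4$ and $\dim W=6$. By Lemma 1, it suffices to find $q^6+2q^2+2q+1$ four-dimensional subspaces of the form
$$U=B+\langle v\rangle,\qquad B\subseteq W,\quad \dim B=3,\quad v\notin W,$$
that meet pairwise in at most a point.

Codes of this many $3$-spaces in $W$ were found in [HKK]. We use the Klein quadric version of Cossidente and Pavese [CP], rewritten in terms of bilinear forms and verified from scratch. The new step is the choice of the vectors $v$.

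### 4.1 A family of forms

Let $E=\mathbb F_{q^3}$, with trace $\operatorname{Tr}$ and norm $\operatorname{N}$ to $\mathbb F_q$. For $c\in E$, define a bilinear form on $E$ by
$$\gamma_c(x,y)=\operatorname{Tr}(c\,x^qy).$$
It depends additively on $c$, and it is nondegenerate for $c\ne0$.

**Lemma 2.** *If $\gamma_c(x,x)=0$ for all $x$ in a $2$-space, then $c=0$.*

*Proof.* Write the $2$-space as $u\langle1,y\rangle$ with $u\ne0$ and $y\notin\mathbb F_q$. Replacing $c$ by $cu^{q+1}$, we may assume $u=1$. Taking $x=1,\ y,\ 1+y$ shows that the functional $w\mapsto\operatorname{Tr}(cw)$ vanishes at $1$, $y^{q+1}$ and $y+y^q$.

With $z=y^{q^2}$, the last two elements are $\operatorname{N}(y)/z$ and $\operatorname{Tr}(y)-z$. So the functional vanishes at $z^{-1},1,z$. These form a basis of $E$, because $z$ has degree $3$. Hence $c=0$. ∎

### 4.2 The code

Take $W=E\times E^\vee$, where $E^\vee$ is the dual space of $E$. For a subspace $Z\subseteq E$ and a bilinear form $\beta$ on $Z$, put
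$$B(Z,\beta)=\{(x,\varphi)\in Z\times E^\vee:\ \varphi|_Z=\beta(x,\cdot)\}.$$
Its dimension is $\dim Z+(3-\dim Z)=3$.

Let $s$ run through representatives of the $q^2+q+1$ points of $E$. Fix $\ell\in E^\vee$ with $\ell(1)=1$, and let
$$Z_s=\{x\in E:\ell(x/s)=0\}.$$
Then $s\notin Z_s$. The $2$-spaces $Z_s$ are distinct, because $a\mapsto\ell(a\,\cdot)$ is an injective linear map $E\to E^\vee$. For each $s$, fix a nonzero alternating form $\omega_s$ on $Z_s$ and a nonzero bilinear form $\beta_s$ on $\langle s\rangle$.

Let $\alpha$ run through the $q^3$ alternating forms on $E$. The space $X$ has exactly $q^3+(q^2+q+1)$ points, so we can label them $\langle p_\alpha\rangle$ and $\langle p_s\rangle$.

Our words are the following subspaces $B+\langle v\rangle$ of $X\times E\times E^\vee$.

| Type | Parameters | $B$ | $v$ | Number |
|---|---|---|---|---|
| I | $\alpha$, and $c\in E\setminus\{0\}$ | $B(E,\alpha+\gamma_c)$ | $(p_\alpha,0,0)$ | $q^6-q^3$ |
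| II | $s$, and $\lambda\in\mathbb F_q$ | $B(Z_s,\lambda\omega_s)$ | $(p_s,\lambda s,0)$ | $q^3+q^2+q$ |
| III | $s$ | $B(\langle s\rangle,\beta_s)$ | $(p_s,0,0)$ | $q^2+q+1$ |

The numbers add up to $q^6+2q^2+2q+1$. Take two words $U=B+\langle v\rangle$ and $U'=B'+\langle v'\rangle$ that differ in type or parameters. We show that $\dim(U\cap U')\le1$, which also proves that they are distinct.

### 4.3 The spaces $B$ and $B'$ meet in at most a point

Write $B=B(Z,\beta)$ and $B'=B(Z',\beta')$. Let $D\subseteq Z\cap Z'$ be the projection of $B\cap B'$ to $E$. The kernel of this projection consists of the pairs $(0,\varphi)$ with $\varphi$ vanishing on $Z+Z'$. So
$$\dim(B\cap B')=\dim D+e,\qquad\text{where } e=3-\dim(Z+Z').$$
For $x\in D$, the functionals $\beta(x,\cdot)$ and $\beta'(x,\cdot)$ agree on $Z\cap Z'$. In particular, $\beta(x,x)=\beta'(x,x)$. We check that $\dim D+e\le1$ for each pair of types.

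- **I, I.** Here $e=0$. If $c\ne c'$, then $\gamma_{c-c'}(x,x)=0$ on $D$, so $\dim D\le1$ by Lemma 2. If $c=c'$, then $D$ lies in the radical of the nonzero alternating form $\alpha-\alpha'$, and this radical is a point.
- **I, II.** Here $e=0$ and $\gamma_c(x,x)=0$ on $D$, so Lemma 2 applies.
- **I, III.** Here $e=0$ and $D\subseteq\langle s'\rangle$.
- **II, II.** If $s\ne s'$, then $e=0$ and $Z\cap Z'$ is a point. If $s=s'$, then $e=1$, and $D=0$ because $(\lambda-\lambda')\omega_s$ is nondegenerate.
- **II, III.** Here $e\le1$, and $D=0$ because $\beta_{s'}(x,x)=0$ forces $x=0$.
- **III, III.** Here $e=1$ and $D\subseteq Z\cap Z'=0$.

### 4.4 The words $U$ and $U'$ meet in at most a point

If $\pi U\ne\pi U'$, then $U\cap U'\subseteq W$. So $U\cap U'=B\cap B'$, and we are done.

Suppose $\pi U=\pi U'$. Since $\dim(U\cap U')\le\dim(B\cap B')+1$, we are done whenever $B\cap B'=0$. There are three possibilities.

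- **I, I with $\alpha=\alpha'$.** Here $e=0$, and $D=0$ because $\gamma_{c-c'}$ is nondegenerate. So $B\cap B'=0$.
- **II, III with $s=s'$.** Here $D=0$, and $e=0$ because $s\notin Z_s$. So $B\cap B'=0$.
- **II, II with $s=s'$.** If $(\mu p_s,x,\varphi)\in U\cap U'$, then $x\equiv\mu\lambda s\equiv\mu\lambda's\pmod{Z_s}$. As $\lambda\ne\lambda'$ and $s\notin Z_s$, we get $\mu=0$. So $U\cap U'=B\cap B'$.

Adding the $q^{12}$ graphs of Lemma 1 completes the proof. For $q=2$ the code has $4096+56+14+7=4173$ words. ∎

The term $\lambda s$ in type II is what removes the packing problem. In [HK], $3$-spaces attached to the same point of $X$ must meet trivially, and their Theorem 12 shows that at most 76 can then be used when $q=2$. The term $\lambda s$ lets $q$ mutually intersecting $3$-spaces share a point of $X$.

## 5. Relation to the formulation of Heinlein and Kurz

**The codewords are the same.** In (2), take the rows of the reduced echelon matrix of $A$ as the basis of $A$. Take the classes of the unit vectors at the non-pivot columns of $B$ as the basis of $W/B$. Then $U(A,B,F)$ is the row space of their matrix
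$$\begin{pmatrix}A&\varphi_B(F)\\0&B\end{pmatrix},$$
where $\varphi_B$ inserts zero columns at the pivots of $B$. The alternative hypothesis $\operatorname{rk}(F-F')\ge d/2$ in [HK, Lemma 4] must be read as applying when $(A,B)=(A',B')$. That is the case in which it is proved and used there.

**Adding other codewords.** Let $Y$ be any subspace, and put $r=\dim\pi Y$. This is the number of pivots of $Y$ in the first $n'$ columns. By (1), every word $U$ of Theorem A satisfies
$$d(U,Y)\ge|r-k'|+|\dim Y-r-(k-k')|.\tag{3}$$
This is [HK, Lemma 5].

**Parallelisms** ([HK, Theorem 9]). Let $k',k-k'\ge2$. Suppose the $k'$-spaces of $X$ are partitioned into spreads $\mathcal A_i$, and the $(k-k')$-spaces of $W$ into spreads $\mathcal B_i$. Take $\mathcal P=\bigcup_i\mathcal A_i\times\mathcal B_i$ over the common indices.

Distinct pairs with the same index have distance at least $4$ in one coordinate. Pairs with different indices have distance at least $2$ in both. So Theorem A applies with $d=4$. If also $n'-k'\ge2$, then (3) with $r=\min(k,n')$ shows that any distance-$4$ code of graphs over the first $k$ coordinates may be added.

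When $k'=k-k'=2$, spreads are largest possible codes of distance $4$, and one of the two partitions is used in full. So $|\mathcal P|$ attains the bound of [HK, Corollary 1]. Some restriction on the dimensions is needed for this last assertion: a spread of $3$-spaces in $\mathbb F_2^6$ has 9 members, whereas Section 4.3 gives a distance-$4$ code with 77.

**Optimality of 4173.** The first step of the optimality argument in Section 3 shows that a code with the parameters of Theorem C containing a lifted MRD code has at most $q^{12}+A_q(6,4;3)$ words. As remarked in [HK], the value $A_2(6,4;3)=77$ from [HKK] then makes 4173 best possible among such codes. The upper bound 77 is computer-assisted. It is not reproved here, and Theorems A–C do not use it.
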